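\documentclass[10pt, oneside]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\tl}{\tilde{\lambda}}

\begin{document}
\title{A short proof of the S\'anchez--Vergara theorem for a $k$-Hessian equation in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the Dirichlet problem
\[
S_k(D^2u)=\lambda(1-u)^q,\quad u<0\;\;\mbox{in }B,\qquad u=0\;\;\mbox{on }\partial B,
\]
in the unit ball of $\RR^n$, with $n>2k$ and $q$ above Tso's exponent. S\'anchez and Vergara proved that an exponent $q_{JL}(k)$ of Joseph--Lundgren type separates unbounded multiplicity of radial solutions from uniqueness, and they found the extremal parameter in the second case. We give a short, self-contained proof of their theorem. One energy identity yields both global existence and convergence of the orbit which carries all the radial solutions. Uniqueness reduces to the inequality $e^p\geq 1+p$, and the extremal parameter is found by comparing two Hessians at one point.
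\end{abstract}

\section{Introduction and main results}

Let $B$ be the unit ball of $\RR^n$, let $k$ be an integer with $1\leq k<n/2$, and let $q>k$ and $\lambda>0$. Our subject is the problem
\begin{equation}\label{PDE}
\begin{cases}
S_k(D^2u)=\lambda(1-u)^q &\mbox{in }\;B,\\
u<0 &\mbox{in }\;B,\\
u=0 &\mbox{on }\;\partial B.
\end{cases}
\end{equation}
Here $S_k(A)$ is the $k$-th elementary symmetric function of the eigenvalues of the symmetric matrix $A$, so that $S_1(D^2u)=\Delta u$. Solutions of \eqref{PDE} are taken in the class of functions $u\in C^2(B)\cap C(\overline B)$ with $S_i(D^2u)\geq0$ for $1\leq i\leq k$. On this class the operator is degenerate elliptic, that is,
\begin{equation}\label{elliptic}
S_1(A),\dots,S_k(A)\geq 0\;\mbox{ and }\;A\leq A'\quad\Longrightarrow\quad S_k(A)\leq S_k(A'),
\end{equation}
see e.g. \cite{CNS85, Wang09}. The extremal parameter is
\[
\lambda^*=\sup\{\lambda>0:\ \eqref{PDE}\mbox{ has a solution, radial or not}\}.
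\]

For a function of the radius $r$ one has $S_i(D^2u)=c_{n,i}\,r^{1-n}(r^{n-i}(u')^i)'$ with $c_{n,i}=\binom ni/n$. The radial form of \eqref{PDE} is therefore
\begin{equation*}
(P_\lambda)\qquad
\begin{cases}
c_{n,k}\,r^{1-n}\left(r^{n-k}(u')^k\right)'=\lambda(1-u)^q,\quad u<0, & 0<r<1,\\
u'(0)=u(1)=0.
\end{cases}
\end{equation*}

\begin{definition}\label{def:sol}
As in \cite{SV16}, a (classical) \emph{solution} of $(P_\lambda)$ is a function $u\in C^2((0,1))\cap C^1([0,1])$ which satisfies $(P_\lambda)$ and $(r^{n-i}(u')^i)'\geq0$ for $1\leq i\leq k$.
\end{definition}

The solutions of $(P_\lambda)$ were counted by Joseph and Lundgren \cite{JL73} for $k=1$, and by S\'anchez and Vergara \cite{SV16} for general $k$. The answer involves Tso's exponent \cite{Tso90}
\[
q^*(k)=\frac{(n+2)k}{n-2k}
\]
and the exponent
\[
q_{JL}(k)=
\begin{cases}
k\,\frac{(k+1)n-2(k-1)-2\sqrt{2[(k+1)n-2k]}}{(k+1)n-2k(k+3)-2\sqrt{2[(k+1)n-2k]}}, & n>2k+8,\\
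\infty, & 2k<n\leq 2k+8.
\end{cases}
\]
Throughout we write
\[
\tau=\frac{2k}{q-k},\qquad b=n-2k-k\tau=n-q\tau,\qquad \tl=c_{n,k}\,\tau^k b.
\]
Since $(q-k)(b-\tau)=(n-2k)(q-q^*(k))$, the condition $q>q^*(k)$ means that $b>\tau$. The following is the main theorem of \cite{SV16}.

\begin{theorem}\label{Main}
Let $n>2k$ and $q>k$.
\begin{itemize}
\item[(I)] Suppose that $q^*(k)<q<q_{JL}(k)$. Then $(P_{\tl})$ has infinitely many solutions. For $\lambda\neq\tl$ the number of solutions of $(P_\lambda)$ is finite, and it tends to infinity as $\lambda\to\tl$.
\item[(II)] Suppose that $n>2k+8$ and $q\geq q_{JL}(k)$. Then $\lambda^*=\tl$, and $(P_\lambda)$ has exactly one solution for each $\lambda\in(0,\lambda^*)$.
\end{itemize}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{SV16} the theorem is printed with $\tau^kb$ in place of $\tl$. The factor $c_{n,k}$, which equals $1$ for $k=1$, is needed with the above normalization of $(P_\lambda)$. It is present in the rescaling and in the singular solution of that paper, and it is restored in \cite{SV17}.
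\end{remark}

The proof in \cite{SV16} takes global existence from \cite{CMM98}. It excludes a homoclinic orbit by decay estimates and a Pohozaev identity, and limit cycles by a Dulac function. For (II) it verifies a barrier by counting the critical points of an auxiliary function, and it identifies $\lambda^*$ through maximal solutions, built by the method of super and subsolutions. The second proof by the same authors \cite{SV17} passes to a Lotka--Volterra system; it relies on \cite{CMM98}, on maximal solutions and on the classification of quadratic phase portraits. Intersection numbers are used for a weighted problem in \cite{MSV18}, and a Dulac function with the Poincar\'e--Bendixson theorem for an equation with a Hardy term in \cite{Le26}. The exponent $q_{JL}(k)$ also occurs for a wider class of radial operators in \cite{Mi16, MT17}; we cite these two papers after \cite{MSV18} and have not examined their proofs. Korman \cite{Ko16} treats the oscillatory range for a weighted $p$-Laplacian, which includes our radial equation, by Sturm comparison. His argument needs the quotient of the regular and the singular solution to tend to $1$. In the version cited this is inferred from the convergence of their difference, which does not suffice since both tend to $0$.

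\medbreak

We now describe the present proof. As in \cite{JL73, SV16}, scaling reduces $(P_\lambda)$ to one initial value problem,
\begin{equation}\label{IVP}
\begin{cases}
\left(s^{n-k}(-w')^k\right)'=\tau^kb\,s^{n-1}w^q,\quad w>0,\quad w'\leq0,\\
w(0)=1,\quad w'(0)=0,
\end{cases}
\end{equation}
whose solutions are understood to be $C^2$ in the interior of their interval and $C^1$ up to its ends. We put
\begin{equation}\label{xy}
s=e^t,\qquad x(t)=s^\tau w(s),\qquad y(t)=\left(-\tau^{-1}s^{\tau+1}w'(s)\right)^k.
\end{equation}
Up to constant factors, $y$ and $x^q$ are the Emden--Fowler variables of \cite{SV16}. The next statement collects what is common to (I) and (II).

\begin{theorem}\label{Curve}
Let $n>2k$ and $q>q^*(k)$. Then \eqref{IVP} has a unique solution $w$ on $[0,\infty)$, it belongs to $C^2([0,\infty))$, and $(x(t),y(t))\to(1,1)$ as $t\to+\infty$. The solutions of $(P_\lambda)$ solve \eqref{PDE}, and they are in bijection with the roots $t\in\RR$ of
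\begin{equation}\label{count}
x(t)=(\lambda/\tl)^{\frac1{q-k}}.
\end{equation}
\end{theorem}

Global existence and convergence both come from the energy identity \eqref{dE} below. After that, everything depends on the polynomial
\[
Q(\gamma)=\frac\tau k\,\gamma^2-(b+\tau)\gamma+bq=\tau\gamma\Big(\frac\gamma k-1\Big)-b(\gamma-q).
\]
If $Q$ has real roots and $\gamma$ is the larger one, the orbit stays between the curves $y=x^\gamma$ and $y=x^k$, and $x$ is increasing. Otherwise $x$ oscillates about $1$. Apart from \eqref{elliptic}, we use only textbook facts on ordinary differential equations. The result of \cite{CMM98}, the decay estimates, Poincar\'e--Bendixson theory and the existence theory for Hessian equations are all dispensed with.

The individual tools have a history. For $k=1$ our energy is the classical one of the Emden--Fowler equation. Lyapunov functions of this kind go back to Anderson and Leighton \cite{AL68} and have been applied to radial equations, see \cite{BV89} and \cite[Section 2.4.3]{BGV18}. A power curve is already the barrier in \cite{SV16}; here we take a root of $Q$ as its exponent and pass to logarithms, which reduces the verification to one line. The upper bound for $\lambda^*$ is an instance of the standard sweeping method.

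\section{Proof of Theorem \ref{Curve}}

In this section $b>\tau$, and a dot denotes $d/dt$.

\begin{lemma}\label{Picard}
There are $R\in(0,\infty]$ and a strictly decreasing solution $w\in C^2([0,R))$ of \eqref{IVP}, with $w(R^-)=0$ if $R<\infty$. Every solution of \eqref{IVP} is a restriction of $w$.
\end{lemma}

\begin{proof}
Integrating twice, we write \eqref{IVP} as
\begin{equation}\label{Volterra}
w(s)=1-\tau\int_0^s\sigma\,G_w(\sigma)\,d\sigma,\qquad
G_w(s)=\left(b\int_0^1\rho^{n-1}w(s\rho)^q\,d\rho\right)^{1/k}.
\end{equation}
In the last integral replace $w$ by its truncation to the range $[0,1]$. As $G_w(s)$ is a weighted $L^k$ norm of $w(s\,\cdot)^{q/k}$ and $q/k>1$, the triangle inequality gives $|G_{w_1}(s)-G_{w_2}(s)|\leq C\max_{[0,s]}|w_1-w_2|$. By Picard iteration, the truncated equation has exactly one continuous solution $w$ on each interval $[0,S]$. Let $R$ be its first zero, or $R=\infty$ if there is none. On $[0,R)$ the truncation has no effect and $w$ is $C^1$, so $G_w$ is positive and $C^1$. Hence $w'=-\tau sG_w$ is $C^1$, and negative for $s>0$. Any solution of \eqref{IVP} takes its values in $(0,1]$, so it solves the truncated equation.
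\end{proof}

Define $x,y>0$ by \eqref{xy} for $t<\ln R$. Since $y=\tau^{-k}s^{-b}\cdot s^{n-k}(-w')^k$ and $n-b=q\tau$, differentiation gives
\begin{equation}\label{system}
\dot x=\tau\,(x-y^{1/k}),\qquad \dot y=b\,(x^q-y).
\end{equation}
This system is real analytic in the open first quadrant, where its only equilibrium is $(1,1)$. Moreover $y/x^q=G_w^k/w^q$ and $w$ decreases, so \eqref{Volterra} shows that
\begin{equation}\label{start}
\frac{y}{x^q}\geq\frac bn\;\;\mbox{for all }t,\qquad\quad
x\to0\;\mbox{ and }\;\frac{y}{x^q}\to\frac bn\;\;\mbox{as }t\to-\infty.
\end{equation}
In particular the orbit is not constant, and so it never passes through $(1,1)$.

\begin{lemma}\label{Energy}
We have $R=\infty$, and $(x(t),y(t))\to(1,1)$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let
\[
E(x,y)=\tau\left(\frac{x^{k+1}}{k+1}-xy+\frac{k\,y^{1+1/k}}{k+1}\right)+b\left(\frac{x^{q+1}}{q+1}-\frac{x^{k+1}}{k+1}\right).
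\]
Along any solution of \eqref{system} we have $E_y=-\dot x$ and $E_x=\dot y-(b-\tau)(x^k-y)$. Thus
\begin{equation}\label{dE}
\dot E=-\tau(b-\tau)(x^k-y)(x-y^{1/k})\leq0,
\end{equation}
with equality only where $y=x^k$. By \eqref{start}, on our orbit $E\to0$ as $t\to-\infty$, and $y<x^k$ near $t=-\infty$. So, for a fixed $t_0<\ln R$, there is $\delta>0$ such that $E\leq-\delta$ for $t\geq t_0$.

The first bracket in $E$ is nonnegative by Young's inequality. The second is therefore at most $-\delta/b$, which confines $x$ to a compact subinterval of $(0,\infty)$. In particular $w$ does not vanish at a finite point, and $R=\infty$. Then $E\leq0$ bounds $y$ from above, and \eqref{start} keeps $y$ away from $0$. Hence the forward orbit lies in a compact subset of the open quadrant.

We conclude by LaSalle's argument. The $\omega$-limit set is invariant and $E$ is constant on it, so by \eqref{dE} it consists of orbits lying on $y=x^k$. On such an orbit $\dot x=0$, so $x$ and $y$ are constant. The $\omega$-limit set is thus the point $(1,1)$.
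\end{proof}

It remains to return to $(P_\lambda)$. For $a>0$, substitution shows that
\[
u_a(r)=1-\frac{w(ar)}{w(a)}\quad\mbox{satisfies $(P_\lambda)$ with}\quad
\lambda=\tl\,a^{2k}w(a)^{q-k}=\tl\,x(\ln a)^{q-k}.
\]
The inequalities in Definition \ref{def:sol} hold because
$s^{n-i}(-w')^i=s^{n(1-i/k)}\big(s^{n-k}(-w')^k\big)^{i/k}$
is increasing for $1\leq i\leq k$. Since $w\in C^2([0,\infty))$ and $w'(0)=0$, the radial function $u_a$ is $C^2$ on $B$ and solves \eqref{PDE}. Different values of $a$ give different values of $u_a(0)$.

Conversely, let $u$ be a solution of $(P_\lambda)$. The case $i=1$ of Definition \ref{def:sol} gives $u'\geq0$. Put $M=1-u(0)$ and define $a>0$ by $\tl a^{2k}=\lambda M^{q-k}$. Then $(1-u(s/a))/M$ solves \eqref{IVP} on $[0,a]$, so it equals $w(s)$ by Lemma \ref{Picard}. Taking $s=a$ we get $M=1/w(a)$, whence $u=u_a$. Thus $u_a\mapsto\ln a$ is the required bijection. \qed

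\section{Proof of Theorem \ref{Main}}

We first express the hypotheses in terms of $Q$.

\begin{lemma}\label{Disc}
We have $q_{JL}(k)>q^*(k)$. For $q>q^*(k)$, the polynomial $Q$ has a real root if and only if $q\geq q_{JL}(k)$.
\end{lemma}

\begin{proof}
Since $q\tau/k=\tau+2$, the discriminant of $Q$ is
\[
(b-\tau)^2-8b=(k+1)^2\tau^2-2[(k+1)n-2k(k+3)]\,\tau+(n-2k)(n-2k-8).
\]
As a polynomial in $\tau$, it vanishes at
\[
\tau_\pm=\frac{(k+1)n-2k(k+3)\pm2\sqrt{2[(k+1)n-2k]}}{(k+1)^2}.
\]
It is negative at $\tau^*=(n-2k)/(k+1)$, where $b=\tau$. Hence $\tau_-<\tau^*<\tau_+$, and $\tau_-$ has the sign of $n-2k-8$. The range $q>q^*(k)$ is $0<\tau<\tau^*$, and there the discriminant is nonnegative exactly when $\tau\leq\tau_-$. This never happens if $n\leq2k+8$. If $n>2k+8$, it means that $q\geq k(\tau_-+2)/\tau_-=q_{JL}(k)$, and this number exceeds $q^*(k)$ because $\tau_-<\tau^*$.
\end{proof}

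Theorem \ref{Curve} therefore applies in both (I) and (II).

\begin{lemma}\label{Node}
If $q\geq q_{JL}(k)$, then $\dot x>0$ on $\RR$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the larger root of $Q$, possibly a double one. The sum of the roots is $k(1+b/\tau)>2k$, so $\gamma>k$. Then $b(\gamma-q)=\tau\gamma(\gamma/k-1)>0$, and we have $k<q<\gamma$. By \eqref{start}, the inequalities
\begin{equation}\label{lens}
x^\gamma<y<x^k
\end{equation}
hold near $t=-\infty$. Suppose that they fail for the first time at $t_0$. There $x^\gamma\leq y\leq x^k$ and $(x,y)\neq(1,1)$, so $x<1$. If $y=x^k$ at $t_0$, then $\dot x=0$ and
\[
\frac{d}{dt}(x^k-y)=b\,(x^k-x^q)>0.
\]
If $y=x^\gamma$ at $t_0$, then the inequality $e^p-1>p$ for $p\neq0$ gives
\[
\frac{d}{dt}\ln\frac{y}{x^\gamma}=b\,(x^{q-\gamma}-1)+\tau\gamma\,(x^{\gamma/k-1}-1)>Q(\gamma)\ln x=0.
\]
In either case a function which is positive before $t_0$ vanishes at $t_0$ with positive derivative, which is absurd. So \eqref{lens} holds on $\RR$, and $\dot x>0$ by \eqref{system}.
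\end{proof}

\begin{lemma}\label{Spiral}
If $q^*(k)<q<q_{JL}(k)$, there are $t_1<t_2<\cdots$ with $(-1)^j(x(t_j)-1)>0$.
\end{lemma}

\begin{proof}
Write $(x-1,y-1)=\varrho\,(\cos\theta,\sin\theta)$ with $\varrho>0$ and $\theta$ smooth. As $t\to+\infty$ we have $\varrho\to0$, and expanding \eqref{system} at $(1,1)$ gives
\[
\dot\theta=\frac{\dot y\cos\theta-\dot x\sin\theta}{\varrho}
=\frac\tau k\sin^2\theta-(b+\tau)\sin\theta\cos\theta+bq\cos^2\theta+O(\varrho).
\]
The quadratic form is positive definite, because $Q$ has no real root. Hence $\theta\to+\infty$, and $x-1=\varrho\cos\theta$ changes sign infinitely often.
\end{proof}

We can now count the roots of \eqref{count}. Let $\ell=(\lambda/\tl)^{1/(q-k)}$, and recall that $x(-\infty)=0$ and $x(+\infty)=1$.

\begin{proof}[Proof of \textup{(I)}]
By Lemma \ref{Spiral} and the intermediate value theorem, the equation $x(t)=\ell$ has infinitely many roots if $\ell=1$, and at least $N$ roots if $|\ell-1|<\min_{j\leq N+1}|x(t_j)-1|$. If $\ell\neq1$, its roots lie in a compact interval. They are then finite in number, since $x$ is real analytic and not constant.
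\end{proof}

\begin{proof}[Proof of \textup{(II)}]
By Lemma \ref{Node}, $x$ is a bijection from $\RR$ onto $(0,1)$. So $(P_\lambda)$ has exactly one solution for $0<\lambda<\tl$, and none for $\lambda\geq\tl$. In particular $\lambda^*\geq\tl$.

For the reverse inequality, let $u$ be any solution of \eqref{PDE}, not necessarily radial. For $a>0$, the $C^2$ function $w_a(\xi)=a^\tau w(a|\xi|)$ satisfies $S_k(-D^2w_a)=\tl\,w_a^q$ in $\RR^n$. The quantity $\max_{\overline B}(w_a+u-1)$ is continuous in $a$. As $w_a\leq w_a(0)=a^\tau$, it is negative for $a<1$ and positive for large $a$. Choose $a$ for which it is zero. On $\partial B$ we have $w_a+u-1=x(\ln a)-1<0$, so the maximum is attained inside $B$. At that point $w_a=1-u$ and $D^2u\leq-D^2w_a$, and \eqref{elliptic} gives
\[
\lambda(1-u)^q=S_k(D^2u)\leq S_k(-D^2w_a)=\tl\,(1-u)^q.
\]
Thus $\lambda\leq\tl$, and $\lambda^*=\tl$.
\end{proof}

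\begin{thebibliography}{99}

\bibitem{AL68} L.~R. Anderson and W.~Leighton, Liapunov functions for autonomous systems of second order, \emph{J. Math. Anal. Appl.} 23 (1968), 645--664.

\bibitem{BV89} M.-F. Bidaut-V\'eron, Local and global behavior of solutions of quasilinear equations of Emden--Fowler type, \emph{Arch. Rational Mech. Anal.} 107 (1989), 293--324.

\bibitem{BGV18} M.-F. Bidaut-V\'eron, M.~Garc\'{\i}a-Huidobro and L.~V\'eron, Radial solutions of scaling invariant nonlinear elliptic equations with mixed reaction terms, arXiv:1812.08418.

\bibitem{CNS85} L.~Caffarelli, L.~Nirenberg and J.~Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian, \emph{Acta Math.} 155 (1985), 261--301.

\bibitem{CMM98} Ph.~Cl\'ement, R.~Man\'asevich and E.~Mitidieri, Some existence and non-existence results for a homogeneous quasilinear problem, \emph{Asymptot. Anal.} 17 (1998), 13--29.

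\bibitem{JL73} D.~D. Joseph and T.~S. Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} 49 (1973), 241--269.

\bibitem{Ko16} P.~Korman, Infinitely many solutions for three classes of self-similar equations, with the $p$-Laplace operator, arXiv:1603.05329.

\bibitem{Le26} P.~Le, Radial solutions of quasilinear Hardy--Emden--Fowler equations: exact decay rates, Delaunay solutions, and nonexistence, arXiv:2609.09724.

\bibitem{Mi16} Y.~Miyamoto, Intersection properties of radial solutions and global bifurcation diagrams for supercritical quasilinear elliptic equations, \emph{NoDEA Nonlinear Differential Equations Appl.} 23 (2016), Art. 16.

\bibitem{MSV18} Y.~Miyamoto, J.~S\'anchez and V.~Vergara, Multiplicity of bounded solutions to the $k$-Hessian equation with a Matukuma-type source, arXiv:1807.11644.

\bibitem{MT17} Y.~Miyamoto and K.~Takahashi, Generalized Joseph--Lundgren exponent and intersection properties for supercritical quasilinear elliptic equations, \emph{Arch. Math. (Basel)} 108 (2017), 71--83.

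\bibitem{SV16} J.~S\'anchez and V.~Vergara, Bounded solutions of a $k$-Hessian equation in a ball, arXiv:1510.07669.

\bibitem{SV17} J.~S\'anchez and V.~Vergara, Radially bounded solutions of a $k$-Hessian equation involving a weighted nonlinear source, arXiv:1603.07280.

\bibitem{Tso90} K.~Tso, Remarks on critical exponents for Hessian operators, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 113--122.

\bibitem{Wang09} X.-J. Wang, The $k$-Hessian equation, in \emph{Geometric Analysis and PDEs}, Lecture Notes in Math. 1977, Springer, 2009, 177--252.

\end{thebibliography}

\end{document}
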